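\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Cones of snowflake groups]{A short proof that asymptotic cones of snowflake groups are simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen, Hoda and Woodhouse found a family of snowflake groups whose asymptotic cones are all simply connected, although some contain isometrically embedded circles. We prove simple connectivity by a short induction on word length that needs no analysis of geodesics or biLipschitz loops. The argument applies to every Brady--Bridson group $G_{p,q}$, which answers a question of theirs. We also shorten the verification that the circles exist.
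\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hoda's strong shortcut property \cite{Hod22} is a weak form of nonpositive curvature. For a Cayley graph it amounts to the absence of isometrically embedded circles in asymptotic cones \cite{Hod24}. Cashen, Hoda and Woodhouse \cite{CHW} showed that simple connectivity of the cones does not exclude such circles. Their examples are the groups
\[
G_L:=\langle a,x,y,s,t\mid sas^{-1}=x,\ tat^{-1}=y,\ a^L=xy,\ [a,x]=[x,y]=[y,a]=1\rangle
\]
with $L\geq 6$ even. These belong to the family of \emph{snowflake groups} of Brady and Bridson \cite{BB}, and have Dehn function $n^{2\alpha}$, where $\alpha:=\log_2L$.

Our purpose is to give a short proof of the main theorem of \cite{CHW}. The restrictions on $L$ turn out to be unnecessary.

\begin{theorem*}[Theorem~\ref{main}]
Let $L\geq 2$ be an integer. Then all asymptotic cones of $G_L$ are simply connected.
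\end{theorem*}

The same proof covers all of the Brady--Bridson groups $G_{p,q}$ (Theorem~\ref{pq}), answering the last question in \cite[Section~9]{CHW}. For completeness we also prove the companion result of \cite{CHW}.

\begin{theorem*}[Corollary~\ref{circle}]
Let $L\geq 6$ be an integer. Then a circle embeds isometrically in some asymptotic cone of the Cayley graph of $G_L$ with respect to $\{a,s,t\}$.
\end{theorem*}

Beyond basic Bass--Serre theory, the only result we quote is the standard criterion for simple connectivity of cones, Theorem~\ref{criterion}.

\subsubsection*{The idea of the proof}
The criterion asks us to fill each loop with a bounded number of cells that are small compared to the loop. Let $H:=\langle a,x,y\rangle\cong\Z^2$, and fix a scale $r$. A loop made of boundedly many hops of length $O(r)$ between points of $H$ is easy to fill, by coning it off in the plane. So it is enough to push an arbitrary path with endpoints in $H$ onto a sequence of such hops.

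The label of the path can be written as $uw'w''v$, where $u$ and $v$ have length $O(r)$, and $w'$ and $w''$ represent elements of $H$ and are each at least $r$ letters shorter than the path. Induction takes care of $w'$ and $w''$. Up to an error of length $O(r)$, the element $w'w''$ lies in a subgroup that $u$ conjugates into $H$. We cut it into short pieces in that subgroup and conjugate them by $u$ one at a time. When $r$ is a fixed fraction of the length of the loop, the induction has bounded depth.

\subsubsection*{Why is it easier?}
The proof in \cite{CHW}, the only earlier one that we know of, first uses Hoda's Circle Tightening Lemma \cite{Hod24} to reduce to loops that are almost isometrically embedded, and then determines the shape of those loops. That takes delicate estimates, because the multiplicative error in the distortion of $H$ is too large to detect whether a path is nearly geodesic. We never need to detect this. Constants only ever multiply the scale $r$, which is ours to choose. They do not accumulate, because the pieces are cut afresh at each step. Only the number of cells grows, and any bound on that number will do.

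Several ingredients have predecessors. The distortion of $H$ was computed by Brady and Bridson \cite{BB}. Filling planar regions by grids, and filling a strip by parallel copies of one short side, are both done in \cite[Section~8]{CHW}, where the strips are called enfilades. Lemma~\ref{cut} is a variant of the familiar device for splitting a parse tree, as in \cite{LSH}. What we add is Lemma~\ref{strip}, which handles strips with no biLipschitz hypothesis, and the induction of Proposition~\ref{push}.

\subsubsection*{The plan of the paper}
Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:groups} proves three facts about $H$. The circles are found in Section~\ref{sec:loops}, which is not used afterwards. Section~\ref{sec:fill} contains the induction, and Section~\ref{sec:end} deduces the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and fillings}
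Let $G$ be a group with a finite generating set $S$. Words in $S^{\pm1}$ need not be reduced. We write $\ell(w)$ for the length of a word and $\equiv$ for letter-by-letter equality, and we let a word stand for the element of $G$ that it represents. The word length of $g\in G$ is $|g|$, and $d(g,g'):=|g^{-1}g'|$. A word is \emph{null} if it represents $1$.

A word has a \emph{filling of area $N$ and mesh $M$} if it is freely equal to a product of at most $N$ conjugates of null words of length at most $M$. As in van Kampen's lemma, the boundary label of a disk has such a filling if the disk is divided into $N$ faces, each bounded by a null word of length at most $M$.

\subsection{Asymptotic cones}
An \emph{asymptotic cone} of $G$ is an ultralimit of the pointed spaces $(G,d/s_n,1)$, for some sequence $s_n\to\infty$ and some non-principal ultrafilter. Up to biLipschitz homeomorphism it is independent of $S$. The cones are simply connected when $G$ is nilpotent, by Pansu \cite{Pan}, and when $G$ has quadratic Dehn function, by Papasoglu \cite{Pap}. The following criterion goes back to Gromov \cite[Section~5.F]{Gro} and Papasoglu \cite{Pap}. We use Riley's formulation.

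\begin{thm}[{\cite[Theorem~II.4.3.1]{BRS}}]\label{criterion}
Suppose that for each $\lambda\in(0,1)$ there are $N$ and $J$ such that every null word $w$ has a filling of area $N$ and mesh $\lambda\ell(w)+J$. Then all asymptotic cones of $G$ are simply connected.
\end{thm}

\section{Snowflake groups}\label{sec:groups}

Fix an integer $L\geq2$. Let $G:=G_L$ and $S:=\{a,s,t\}$, and let $X$ be the Cayley graph. The group $G$ is a double HNN extension of $H$. We call $\langle a\rangle$, $\langle x\rangle$ and $\langle y\rangle$ the \emph{edge groups}.

\subsection{Words representing elements of $H$}
The Bass--Serre tree $T$ has the cosets $gH$ as vertices \cite{Ser}. There is an equivariant projection $X\to T$ that sends $g$ to $gH$ and collapses the $a$--edges. It sends the $s$--edge and the $t$--edge starting at $g$ to edges with stabilizers $g\langle x\rangle g^{-1}$ and $g\langle y\rangle g^{-1}$, respectively. We use two standard facts.
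\begin{itemize}
\item[(T1)] The stabilizer of an edge of $T$ acts transitively on the edges of $X$ lying over it.
\item[(T2)] The stabilizer of an edge incident to $gH$ is $gKg^{-1}$ for some edge group $K$.
\end{itemize}
An \emph{$H$--word} is a word, possibly empty, that represents an element of $H$.

\begin{lemma}\label{britton}
An $H$--word $w$ with $\ell(w)\geq2$ is either a concatenation of two nonempty $H$--words, or has the form $\tau w'\tau^{-1}$ with $\tau\in\{s,t,s^{-1},t^{-1}\}$. In the second case, for these four values of $\tau$ in order, $(w',w)$ represents $(a^m,x^m)$, $(a^m,y^m)$, $(x^m,a^m)$ or $(y^m,a^m)$, for some $m\in\Z$.
\end{lemma}

\begin{proof}
Suppose no proper nonempty prefix of $w$ is an $H$--word. Then the path from $1$ labelled $w$ projects to a loop in $T$ that visits the vertex $H$ only at its ends. This loop leaves and returns along the same edge. By (T1), the first and last letters of $w$ are mutually inverse stable letters, and $w$ lies in the stabilizer of that edge.
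\end{proof}

\subsection{Distortion}
Identify $H$ with a lattice in $\R^2$ by setting $x=(1,0)$, $y=(0,1)$ and $a=(1/L,1/L)$. We use additive notation when convenient. Define
\[
\rho(\xi,\eta):=|\xi|^{1/\alpha}+|\eta|^{1/\alpha}.
\]
Since $\alpha\geq1$, the function $\rho$ is subadditive, and $\rho(\theta c)=|\theta|^{1/\alpha}\rho(c)$ for $\theta\in\R$ and $c\in\R^2$. It has three further properties.
\begin{itemize}
\item[(R1)] $\rho(a^m)=\rho(x^m)=\rho(y^m)=|m|^{1/\alpha}$.
\item[(R2)] If $c$ and $c'$ lie in two different edge groups, then $\rho(c)\leq2\rho(c'-c)$.
\item[(R3)] If $K$ is $H$, an edge group, or the trivial group, then every point of the real span of $K$ is within $\rho$--distance $2$ of a point of $K$.
\end{itemize}
Property (R1) holds because $L^{1/\alpha}=2$. Property (R2) is clear for the two axes. For an axis and the diagonal it holds because $|\xi-\zeta|^{1/\alpha}+|\zeta|^{1/\alpha}$ is at least $|\xi|^{1/\alpha}$ and at least $|\zeta|^{1/\alpha}$. For (R3), round the coefficients with respect to $\{x,y\}$, or with respect to the generator of $K$. To \emph{round} a point \emph{into $K$} will mean to replace it by a point given by (R3), leaving it unchanged if it is already in $K$.

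\begin{proposition}[cf.\ \cite{BB}]\label{distortion}
There is $C\geq1$ such that $\rho(h)\leq|h|\leq C\rho(h)$ for all $h\in H$.
\end{proposition}

\begin{proof}
We have $\rho(w)\leq\ell(w)$ for every $H$--word $w$, by induction on length. Indeed, $\rho(a^{\pm1})=1$, the first case of Lemma~\ref{britton} follows from subadditivity, and in the second case $\rho(w)=\rho(w')$ by (R1).

For the upper bound, let $f(n):=\max\{|a^m| : 0\leq m<L^n\}$. The identity
\[
a^{Lm+i}=sa^ms^{-1}\,ta^mt^{-1}\,a^i,\qquad 0\leq i<L,
\]
gives $f(n+1)\leq2f(n)+L+3$, so $f(n)\leq(L+3)(2^n-1)$. Taking $L^{n-1}\leq m<L^n$ gives $|a^m|\leq2(L+3)m^{1/\alpha}$. Hence $|h|\leq2(L+3)\rho(h)+4$ on $\langle x,y\rangle$. This subgroup has finite index in $H$, so the same bound holds on $H$ with a larger additive constant. That constant can be absorbed, because $\rho$ is bounded away from $0$ on $H\setminus\{1\}$.
\end{proof}

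The constant $C$ is fixed from now on.

\subsection{Strips}
The next lemma says that if two short paths join the same two cosets of $H$, then, up to a short error, their initial points differ by an element that stabilizes both cosets.

\begin{lemma}\label{strip}
Let $h\in H$, and let $u$ and $v$ be words with $uhv\in H$ and $\ell(u)+\ell(v)\leq R$. Then there are a subgroup $K$, equal to $H$, an edge group, or the trivial group, and an element $z\in K$, such that
\[
uKu^{-1}\subset H\qquad\text{and}\qquad d(z,h)\leq11CR.
\]
\end{lemma}

\begin{proof}
If $u\in H$, take $K=H$ and $z=h$. Otherwise, let $K_1,\dots,K_m$ be the stabilizers of the successive edges of the geodesic in $T$ from $H$ to $u^{-1}H$. Let $\gamma$ be the path in $X$ from $1$ labelled $u^{-1}$, and let $\delta$ be the path from $h$ labelled $v$. Both run from $H$ to $u^{-1}H$, so their projections cross all $m$ edges. By (T1), for each $i$ there is $k_i\in K_i$ such that $k_i\gamma$ meets $\delta$. These two paths start at $k_i$ and $h$, so
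\begin{equation}\label{close}
d(k_i,h)\leq R.
\end{equation}

If all the $K_i$ are equal, then $K_1$ is an edge group that fixes the vertex $u^{-1}H$. Take $K=K_1$ and $z=k_1$.

Otherwise $K_i\neq K_{i+1}$ for some $i$. Let $g$ be a vertex of $\gamma$ lying over the common endpoint of these two edges, so that $|g|\leq R$. By (T2), the elements $c:=g^{-1}k_ig$ and $c':=g^{-1}k_{i+1}g$ lie in different edge groups. By \eqref{close},
\[
|c^{-1}c'|\leq2|g|+d(k_i,k_{i+1})\leq4R.
\]
Proposition~\ref{distortion} and (R2) give $|c|\leq2C|c^{-1}c'|\leq8CR$. Therefore
\[
|h|\leq|k_i|+R\leq|c|+3R\leq11CR,
\]
and we take $K$ trivial and $z=1$.
\end{proof}

\section{Snowflake loops are geodesic}\label{sec:loops}

In this section only, assume $L\geq6$. The results here are those of \cite[Sections~3 and~4]{CHW}, and so is the induction in Theorem~\ref{geodesic}. We replace their classification of geodesics by the following direct computation. Set $\phi(0):=0$, and $\phi(m):=|a^m|+2$ for integers $m\neq0$.

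\begin{lemma}\label{exact}
For all $m,n\in\Z$ we have $|x^my^n|=\phi(m)+\phi(n)$.
\end{lemma}

\begin{proof}
The inequality $\leq$ follows from $x^m=sa^ms^{-1}$ and $y^n=ta^nt^{-1}$. The function $\phi$ is even and subadditive, and $\phi(m)\leq3|m|$. Hence the formula
\[
\phi(\xi):=\min_{m\in\Z}\bigl(\phi(m)+3|\xi-m|\bigr)
\]
extends it to an even subadditive function on $\R$. Put $\psi(\xi,\eta):=\phi(\xi)+\phi(\eta)$. It suffices to prove $\psi(h)\leq|h|$ for all $h\in H$, which we do by induction on $|h|$.

We have $\psi(1)=0$ and $\psi(a^{\pm1})\leq6/L\leq1$. If $|h|\geq2$, apply Lemma~\ref{britton} to a geodesic word for $h$. The first case follows from subadditivity. If $\tau\in\{s,t\}$, then $\psi(h)=\phi(m)\leq|a^m|+2=|h|$. If $\tau\in\{s^{-1},t^{-1}\}$, then induction gives $|h|=|a^m|\leq\phi(m)=\psi(w')\leq|h|-2$, so this case does not occur.
\end{proof}

The \emph{snowflake words} are defined by $\sigma_0\equiv\sigma_0'\equiv a$ and
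\[
\sigma_{n+1}\equiv s\sigma_ns^{-1}t\sigma_nt^{-1},\qquad
\sigma'_{n+1}\equiv t\sigma'_nt^{-1}s\sigma'_ns^{-1}.
\]
Both $\sigma_n$ and $\sigma'_n$ represent $a^{L^n}$. Their common length $\ell_n$ satisfies $\ell_{n+1}=2\ell_n+4$. Read from $1$, they are the two halves of the \emph{$n$th snowflake loop}.

\begin{thm}\label{geodesic}
Antipodal vertices of the $n$th snowflake loop are at distance $\ell_n$ in $X$.
\end{thm}

\begin{proof}
Orient the edges of $T$ as the $s$-- and $t$--edges over them. By induction on $n$, each vertex of a snowflake loop lies over the end of a directed path in $T$ starting at $H$.

The theorem is clear for $n=0$. Assume it for $n$, and put $m:=L^n$, so that $\phi(m)=\ell_n+2$. The antipodal pairs $\{1,x^my^m\}$ and $\{x^m,y^m\}$ of the next loop are at distance $2\phi(m)=\ell_{n+1}$, by Lemma~\ref{exact}. Every other pair has the form $\{sg,\,y^msg'\}$ or $\{x^mtg,\,tg'\}$, with $g$ and $g'$ antipodal on the $n$th loop. The two forms are symmetric, so consider the first.

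The points $sg$ and $y^msg'$ lie over the ends of directed paths from $H$ whose first edges lead to the distinct vertices $sH$ and $y^msH$. So a geodesic from $sg$ to $y^msg'$ crosses an edge from $x^is=sa^i$ to $x^i$, and later an edge from $y^mx^j$ to $y^mx^js=y^msa^j$, for some $i$ and $j$. By Lemma~\ref{exact}, its length is
\[
d(g,a^i)+1+\phi(m)+\phi(j-i)+1+d(a^j,g')\geq d(g,g')+\phi(m)+2=\ell_{n+1}.
\]
Either half of the loop gives the reverse inequality.
\end{proof}

\begin{corollary}\label{circle}
Some asymptotic cone of $X$ contains an isometrically embedded circle of length $1$.
\end{corollary}

\begin{proof}
Any two vertices of a snowflake loop lie on a common half of it, and that half is geodesic by Theorem~\ref{geodesic}. So, for the scaling sequence $2\ell_n$, the ultralimit of these loops is such a circle.
\end{proof}

\section{Building fillings}\label{sec:fill}

We return to an arbitrary integer $L\geq2$.

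\subsection{Filling loops that stay near $H$}
For an integer $k\geq1$, let $A(k):=k\lceil k^\alpha\rceil$.

\begin{lemma}\label{grid}
Let $R\geq1$. If a null word is a concatenation of at most $k$ $H$--words, each of length at most $R$, then it has a filling of area $A(k)$ and mesh $20CR$.
\end{lemma}

\begin{proof}
Adding empty words if necessary, write the word as $w_1\cdots w_k$. Let $h_i:=w_1\cdots w_i\in H$, so that $h_0=h_k=1$. Then $\rho(h_i-h_{i-1})\leq R$ and $\rho(h_i)\leq kR$. With $m:=\lceil k^\alpha\rceil$, consider the grid of points
\[
\tfrac jm\,h_i\in\R^2,\qquad 0\leq i\leq k,\quad 0\leq j\leq m.
\]
Neighbors in the grid differ by $\frac jm(h_i-h_{i-1})$ or by $\frac1mh_i$, so are at $\rho$--distance at most $R$. Round all the points into $H$. Neighbors are now at distance at most $C(R+4)\leq5CR$ in $X$.

Label the edges on the side $j=m$ by $w_1,\dots,w_k$, and all other edges by geodesic words. On the other three sides every vertex is $1$, so the labels there are empty. Each of the $km$ squares is bounded by a null word of length at most $20CR$.
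\end{proof}

\subsection{Cutting a word}

\begin{lemma}\label{cut}
Let $r\geq1$ be an integer, and let $w$ be an $H$--word with $\ell(w)>r$. Then $w\equiv uw'w''v$, where $\ell(u)+\ell(v)\leq2r$, and $w'$ and $w''$ are $H$--words of length at most $\ell(w)-r$.
\end{lemma}

\begin{proof}
Among the subwords of $w$ that are $H$--words of length greater than $\ell(w)-r$, choose a shortest one, $w_0$. Write $w\equiv uw_0v$. Then $\ell(u)+\ell(v)\leq r-1$ and $\ell(w_0)\geq2$. Apply Lemma~\ref{britton} to $w_0$. In the first case, let $w'$ and $w''$ be the two factors. In the second, absorb $\tau$ into $u$ and $\tau^{-1}$ into $v$, and let $w''$ be empty. The bounds on $\ell(w')$ and $\ell(w'')$ follow from the minimality of $w_0$.
\end{proof}

\subsection{The induction}
Given an integer $r\geq1$, call an $H$--word \emph{short} if its length is at most $24Cr$. Write $w_1\sim_Nw_2$ if $w_1w_2^{-1}$ has a filling of area $N$ and mesh $480C^2r$. This relation is preserved by multiplying both sides by the same word, on the left or on the right. The subscripts add when two such relations are composed. Lemma~\ref{grid} says that a null concatenation of at most $k$ short $H$--words is $\sim_{A(k)}$ to the empty word.

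\begin{proposition}\label{push}
For each integer $j\geq1$ there is an integer $N_j$, independent of $r$, with the following property. For every $H$--word $w$ with $\ell(w)\leq jr$, there is a concatenation $\hat w$ of at most $N_j$ short $H$--words such that $w\sim_{N_j}\hat w$.
\end{proposition}

\begin{proof}
If $\ell(w)\leq r$, take $\hat w\equiv w$. In particular, $N_1:=1$ works. Suppose $N_j$ has been found, and let $r<\ell(w)\leq(j+1)r$. Write $w\equiv uw'w''v$ as in Lemma~\ref{cut}. The induction hypothesis applies to $w'$ and $w''$, and gives
\[
w\sim_{2N_j}u\,\hat w'\hat w''\,v.
\]

Apply Lemma~\ref{strip} to $h:=w'w''$ with $R=2r$, obtaining $K$ and $z$. Let $e$ be a geodesic word for $z^{-1}h$. Then $\ell(e)\leq22Cr$, and so $\rho(z)\leq|z|\leq(j+1+22C)r$. Put
\[
k:=\lceil(j+1+22C)^\alpha\rceil.
\]
Consecutive points $\frac ikz$, for $0\leq i\leq k$, are at $\rho$--distance at most $r$. Rounding them into $K$ expresses $z$ as a product $z_1\cdots z_k$, where each $z_i$ is a geodesic word for an element of $K$, of length at most $C(r+4)\leq5Cr$.

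Both $\hat w'\hat w''$ and $z_1\cdots z_ke$ are concatenations of short $H$--words, and both represent $h$. By Lemma~\ref{grid},
\[
u\,\hat w'\hat w''\,v\sim_{A(2N_j+k+1)}u\,z_1\cdots z_ke\,v.
\]
The word on the right is freely equal to
\[
\hat w:=(uz_1u^{-1})\cdots(uz_ku^{-1})(uev).
\]
The first $k$ factors are $H$--words because $uKu^{-1}\subset H$. The last is then an $H$--word too, because $\hat w$ represents $w\in H$. The lengths of the factors are at most $5Cr+4r$ or $22Cr+2r$, so all of them are short. Thus $N_{j+1}:=2N_j+A(2N_j+k+1)$ works.
\end{proof}

\section{The main theorem and final remarks}\label{sec:end}

\begin{thm}\label{main}
Let $L\geq2$ be an integer. Then all asymptotic cones of $G_L$ are simply connected.
\end{thm}

\begin{proof}
Given $\lambda\in(0,1)$, fix an integer $j\geq480C^2/\lambda$. Let $w$ be a null word, and put $r:=\lfloor\ell(w)/j\rfloor+1$. Then $w$ is an $H$--word of length at most $jr$. Proposition~\ref{push} gives $w\sim_{N_j}\hat w$, and Lemma~\ref{grid} fills $\hat w$. So $w$ has a filling of area $N_j+A(N_j)$ and mesh
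\[
480C^2r\leq\lambda\ell(w)+480C^2.
\]
Now apply Theorem~\ref{criterion}.
\end{proof}

The full Brady--Bridson family consists of the groups
\[
G_{p,q}:=\langle a,b,s,t\mid[a,b]=1,\ sa^qs^{-1}=a^pb,\ ta^qt^{-1}=a^pb^{-1}\rangle,
\]
for integers $p\geq q\geq1$. Here $G_{p,1}\cong G_{2p}$.

\begin{thm}\label{pq}
All asymptotic cones of $G_{p,q}$ are simply connected.
\end{thm}

\begin{proof}
Take $S:=\{a,b,s,t\}$ and $H:=\langle a,b\rangle$. Put $x:=a^pb$, $y:=a^pb^{-1}$, $L:=2p/q$ and $\alpha:=\log_2L$. The edge groups are $\langle a^q\rangle$, $\langle x\rangle$ and $\langle y\rangle$. Facts (T1) and (T2) are unchanged, and Lemma~\ref{britton} holds with $a^{qm}$ in place of $a^m$.

Embed $H$ in $\R^2$ by $a=(\frac1{2p},\frac1{2p})$ and $b=(\frac12,-\frac12)$, so that $x=(1,0)$, $y=(0,1)$ and $a^q=(1/L,1/L)$. Replace $\rho$ by $\rho/2$. Then (R2) and (R3) still hold, $\rho(a^{qm})=\rho(x^m)=\rho(y^m)$, and $\rho(a),\rho(b)\leq1$. The lower bound of Proposition~\ref{distortion} follows as before. For the upper bound, the identity
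\[
a^{2pm+i}=sa^{qm}s^{-1}\,ta^{qm}t^{-1}\,a^i,\qquad0\leq i<2p,
\]
gives $f(n+1)\leq2f(n)+2p+3$. Hence $|a^m|$, $|x^m|$ and $|y^m|$ are $O(|m|^{1/\alpha})$, and the bound extends to $H$ as before.

Lemma~\ref{strip}, Section~\ref{sec:fill} and the proof of Theorem~\ref{main} use nothing else about the group, so they apply verbatim.
\end{proof}

The numbers $N_j$ grow very quickly, so this method gives no sharp bound on the Dehn function. Nor does it describe the shape of biLipschitz loops, as \cite{CHW} does. We have not addressed their question of whether some other Cayley graph of $G_L$ is strongly shortcut.

\begin{thebibliography}{99}

\bibitem{BB} N.~Brady and M.~R.~Bridson, \emph{There is only one gap in the isoperimetric spectrum}, Geom. Funct. Anal. \textbf{10} (2000), 1053--1070.

\bibitem{BRS} N.~Brady, T.~Riley and H.~Short, \emph{The geometry of the word problem for finitely generated groups}, Adv. Courses Math. CRM Barcelona, Birkh\"auser, 2007. Part~II: T.~Riley, \emph{Filling functions}, arXiv:math/0603059.

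\bibitem{CHW} C.~H.~Cashen, N.~Hoda and D.~J.~Woodhouse, \emph{Asymptotic cones of snowflake groups and the strong shortcut property}, Algebr. Geom. Topol. \textbf{25} (2025), 3429--3501; arXiv:2202.11626.

\bibitem{Gro} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993, 1--295.

\bibitem{Hod22} N.~Hoda, \emph{Shortcut graphs and groups}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2417--2458.

\bibitem{Hod24} N.~Hoda, \emph{Strongly shortcut spaces}, Algebr. Geom. Topol. \textbf{24} (2024), 3291--3325.

\bibitem{LSH} P.~M.~Lewis, R.~E.~Stearns and J.~Hartmanis, \emph{Memory bounds for recognition of context-free and context-sensitive languages}, Sixth Annual Symposium on Switching Circuit Theory and Logical Design, IEEE, 1965, 191--202.

\bibitem{Pan} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

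\bibitem{Pap} P.~Papasoglu, \emph{On the asymptotic cone of groups satisfying a quadratic isoperimetric inequality}, J. Differential Geom. \textbf{44} (1996), 789--806.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
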